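\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathsf{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vamp}{v_{\mathrm{AMP}}}
\DeclareMathOperator{\clip}{\mathsf{clip}}

\title{Clipping is enough for robust approximate message passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivkov and Schramm proved that approximate message passing (AMP) with Lipschitz or polynomial denoisers can be simulated, to relative squared error $O(\eps\log^d\frac1\eps)$, after an adversary overwrites an $\eps n\times\eps n$ principal minor of its random input.
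Their algorithm cleans the matrix spectrally and then clips the iterates.
We give a short proof of their theorem that never bounds the norm of a corrupted matrix.
The adversary controls only $\eps n$ coordinates of each matrix--vector product, and clipping limits the damage on each of them.
The proof also shows that the cleaning can be omitted, which makes the algorithm deterministic and lowers its running time from $O(\eps n^3\log n)$ to $O(n^2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Approximate message passing (AMP) is a nonlinear relative of the power method.
It alternates between multiplying a vector by a symmetric matrix $X$ and applying a function, the \emph{denoiser}, to each coordinate.
On random matrices its behavior can be predicted exactly \cite{Bol14,BM11}, and this has led to algorithms for compressed sensing \cite{DMM09}, non-negative PCA \cite{MR15}, and the Sherrington--Kirkpatrick model \cite{Mon21}.

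These predictions can fail once a small block of $X$ is altered.
Ivkov and Schramm showed that the output of AMP can nevertheless be recovered, first with semidefinite programs \cite{IS24} and then with a fast algorithm \cite{IS25}.
The fast algorithm has two stages.
It deletes rows and columns until the matrix has bounded operator norm, and then it runs AMP while clipping large coordinates.
Its analysis splits the remaining perturbation into three blocks and controls each one through its operator norm and the order statistics of the iterates.

Here we prove the main theorem of \cite{IS25} from one Gaussian tail estimate and one short induction.
The induction does not use the guarantee that the first stage was designed to provide, so that stage may be dropped.

\subsection{Setup and definitions}

Throughout, $X\in\R^{n\times n}$ is symmetric.
Its entries on and above the diagonal are i.i.d.\ and $O(1/\sqrt n)$-subgaussian, with mean $0$ and variance $1/n$.
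The number of iterations $T$, the denoisers, and $\eps\in(0,\frac12]$ are fixed as $n\to\infty$.

\begin{definition}[AMP algorithm]\label{def:amp}
Let $f_0,\dots,f_{T-1}:\R^T\to\R$ be denoisers, where $f_t(z)$ depends only on $z_1,\dots,z_t$.
The AMP iterates are
\[
x^{(t+1)}=Xf_t(x)-h_t(x),\qquad 0\le t<T,
\]
and the output is $\vamp(X)=x^{(T)}$.
Here $x$ is the array with columns $x^{(1)},\dots,x^{(T)}$, functions are applied to each of its rows $x_i\in\R^T$, and $h_t$ is the Onsager correction of Definition~\ref{def:onsager}.
The starting vector $x^{(0)}=\one$ is constant, so we absorb it into the denoisers.
\end{definition}

\begin{definition}[Principal minor corruption]
A symmetric matrix $Y$ is an \emph{$\eps$-principal minor corruption} of $X$ if $Y-X$ vanishes outside $S\times S$ for some $S\subseteq[n]$ with $|S|\le\eps n$.
Both $S$ and $Y$ may depend on $X$.
\end{definition}

\begin{definition}[Degree]\label{def:degree}
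For Lipschitz denoisers, set $d_1=\dots=d_T=1$.
For polynomial denoisers, give the variable $z_s$ weight $d_s$, and let $d_{t+1}$ be one more than the largest weight of a monomial of $f_t$ (so $d_{t+1}=1$ if $f_t$ is constant).
In both cases put $d=d_T$.
\end{definition}

In the polynomial case $d$ is the formal degree of $\vamp(X)$ in the entries of $X$.
Denoisers of degree at most $k$, where $k\ge2$, have $d\le1+k+\dots+k^{T-1}\le k^T$.
We call an AMP algorithm \emph{nondegenerate} if $\|\vamp(X)\|^2=\Omega(n)$ with probability $1-o(1)$.

The statement in \cite{IS25} tacitly counts degrees formally and assumes nondegeneracy.
Appendix~\ref{app:conventions} shows that it is false without either convention.

\subsection{Results}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Consider a nondegenerate AMP algorithm with Lipschitz or polynomial denoisers.
With probability $1-o(1)$ over $X$, for every $\eps$-principal minor corruption $Y$, running AMP on $Y$ with clipped iterates takes time $O(n^2)$ and returns $\hat v$ with
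\[
\|\hat v-\vamp(X)\|^2\le O\big(\eps\log^d\tfrac1\eps\big)\cdot\|\vamp(X)\|^2 .
\]
The two-stage algorithm of \cite{IS25} achieves the same bound, with high probability, in time $O(\eps n^3\log n)$.
\end{theorem}

The last sentence is the main theorem of \cite{IS25}.
The one-stage algorithm also tolerates a stronger adversary, who may replace $\eps n$ entire rows without keeping the matrix symmetric.

\subsection{Discussion}

The clipping rule, its threshold, the cleaning procedure, and the plan of combining state evolution with an induction on $t$ all come from \cite{IS25}.
The closest later work is \cite{IS26}, in which the same authors treat spiked matrices and two classes of Lipschitz denoisers, again after spectral cleaning.
For their ``expanding'' class they dispense with clipping and keep the operator norm argument of \cite{IS25}.
For their ``controlled'' class, whose denoisers are bounded, they handle the corrupted rows by boundedness and the other rows by the fact that $X$ and $Y$ agree there.

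We use that same division of the rows.
Our contribution is to see that, once the clipped run is compared with a \emph{clipped copy} of the clean run, this division proves the whole theorem of \cite{IS25}, including unbounded and polynomial denoisers with memory, and that it makes cleaning unnecessary.
Several parts of the original proof then have no counterpart: the block decomposition and its norm bounds, the order statistics obtained from moments of order $\log\frac1\eps$, and the case analysis for polynomials evaluated at large entries.

As in \cite{IS25}, our constants grow with $T$.
We do not address the spectral initializations studied in \cite{IS26}.

\subsection{Technical overview}

Suppose for the moment that the iteration is $x^{(t+1)}=Xf(x^{(t)})$.
We compute $y^{(t+1)}=\clip(Yf(y^{(t)}))$, where $\clip$ rounds each coordinate into $[-\tau,\tau]$ and $\tau\asymp\sqrt{\log(1/\eps)}$.
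Let $\bar x^{(t)}=\clip(x^{(t)})$.
On $S$, the coordinates of $y^{(t+1)}$ and $\bar x^{(t+1)}$ differ by at most $2\tau$, whatever the adversary does.
Outside $S$, the rows of $Y$ are rows of $X$.
Since $\clip$ is $1$-Lipschitz,
\[
\|y^{(t+1)}-\bar x^{(t+1)}\|\le 2\tau\sqrt{\eps n}+\|X\|_\op\Big(\|f(y^{(t)})-f(\bar x^{(t)})\|+\|f(\bar x^{(t)})-f(x^{(t)})\|\Big).
\]
The first norm in parentheses evaluates $f$ only on $[-\tau,\tau]$, where its slope is bounded by a power of $\tau$, so induction controls it.
The second does not involve the adversary, and it is small because the coordinates of $x^{(t)}$ have Gaussian tails.
Section~\ref{sec:main} is this calculation with the Onsager term restored and with deleted rows allowed.

\section{AMP preliminaries}

\begin{definition}[Onsager correction]\label{def:onsager}
Let $b_{t,j}=\frac1n\sum_{i}\partial_jf_t(x_i)$ and $B_{t,j}=\E[b_{t,j}]$.
The Onsager correction is the function $h_t=\sum_{j=1}^tB_{t,j}f_{j-1}$.
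\end{definition}

We import the same two facts about the clean input as \cite{IS25}.
The first is that $\|X\|_\op\to2$ in probability (see \cite[Theorem 2.1.22]{AGZ10}, or \cite{EYY12} for entry laws that vary with $n$).
The second is state evolution.
Call $\varphi$ \emph{pseudo-Lipschitz of order $p$} if $|\varphi(z)-\varphi(z')|\le L(1+\|z\|+\|z'\|)^{p-1}\|z-z'\|$ for some $L$.

\begin{theorem}[State evolution]\label{thm:se}
The coefficients $B_{t,j}$ are bounded as $n\to\infty$.
Let $Z\in\R^T$ be the centered Gaussian vector defined recursively by $\E[Z_{s+1}Z_{t+1}]=\E[f_s(Z)f_t(Z)]$.
Then
\[
\frac1n\sum_{i=1}^n\varphi(x_i)\longrightarrow\E\,\varphi(Z)\qquad\text{in probability}
\]
in each of the following cases.\footnote{The cited papers use $b_{t,j}$ or its limit in place of $B_{t,j}$, which makes no difference.
For Lipschitz denoisers see \cite[Remark 2.4]{FVRS22}.
For polynomials, each iterate is a linear combination of finitely many vectors built from $\one$ by entrywise products and multiplications by $X$, with coefficients polynomial in the Onsager coefficients.
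The entries of these vectors have bounded moments, because in a moment with $e$ factors $X_{ij}$ each nonzero term is $O(n^{-e/2})$ and has at most $e/2$ free indices.
So an $o(1)$ change in the Onsager coefficients does not affect the limit, and by induction on $t$ both $b_{t,j}$ and $B_{t,j}$ tend to $\E\,\partial_jf_t(Z)$.}
\begin{enumerate}
\item The denoisers are polynomials, and $\varphi$ is pseudo-Lipschitz of any order \textup{(\cite[Theorem 4]{BLM15}, \cite{JP25})}.
\item The denoisers are Lipschitz with almost everywhere continuous derivatives, $Z$ has nonsingular covariance, and $\varphi$ is pseudo-Lipschitz of order $2$ \textup{(\cite[Theorem 2.4]{WZF24}; see also \cite{CL21})}.
\end{enumerate}
\end{theorem}

In these cases, nondegeneracy says that $\E Z_T^2>0$.
The Lipschitz case is quoted in \cite{IS25} without the two regularity provisos.
They do not restrict our result, since Appendix~\ref{app:lipschitz} proves the one consequence we need directly, for all Lipschitz denoisers.

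We write $a\lesssim b$ when $a\le Cb$ for a constant $C$ that does not depend on $n$, $\eps$ or $Y$.
Running times count each arithmetic operation or denoiser evaluation as one step.

\section{Clipping makes AMP robust}\label{sec:main}

\begin{theorem}[Main theorem]\label{thm:main}
Let the denoisers be Lipschitz or polynomial, and let $d$ be as in Definition~\ref{def:degree}.
With probability $1-o(1)$ over $X$, the following hold for every $\eps$-principal minor corruption $Y$.
\begin{enumerate}
\item[(a)] Algorithm~\ref{alg:clip} on input $Y$ runs in time $O(n^2)$ and returns $\hat v$ with
\begin{equation}\label{eq:goal}
\|\hat v-\vamp(X)\|^2\lesssim\eps\log^d\tfrac1\eps\cdot n .
\end{equation}
\item[(b)] With probability $1-e^{-\Omega(\eps n)}$ over its own random choices, the algorithm of \cite{IS25} (Algorithm~\ref{alg:clean} followed by Algorithm~\ref{alg:clip}) runs in time $O(\eps n^3\log n)$ and satisfies \eqref{eq:goal}.
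\end{enumerate}
If the AMP algorithm is nondegenerate, the factor $n$ in \eqref{eq:goal} may be replaced by $\|\vamp(X)\|^2$.
\end{theorem}

Let $\tau=\sqrt{C_T\log(1/\eps)}\ge1$, where $C_T$ is a sufficiently large constant.
Let $\clip(a)$ be the point of $[-\tau,\tau]$ nearest to $a$, applied entrywise to vectors and arrays.
We write $\bar x=\clip(x)$.

\begin{algorithm}[Clipped AMP]\label{alg:clip}
Given a matrix $M$, compute
\[
y^{(t+1)}=\clip\big(Mf_t(y)-h_t(y)\big)\qquad\text{for }t=0,\dots,T-1,
\]
and output $\hat v=y^{(T)}$.
\end{algorithm}

\begin{algorithm}[Spectral cleaning \cite{IS25}]\label{alg:clean}
Given $Y$, set $\hat Y=Y$ and $K=5\,\E\|X\|_\op$, and repeat:
\begin{enumerate}
\item Compute a unit eigenvector $v$ for the eigenvalue of $\hat Y$ that is largest in magnitude.
\item If $\|\hat Yv\|\le K$, stop and output $\hat Y$.
\item Otherwise draw $i$ with probability $(\hat Yv)_i^2/\|\hat Yv\|^2$, and set row and column $i$ of $\hat Y$ to zero.
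\end{enumerate}
\end{algorithm}

For an exact eigenvector the probabilities equal $v_i^2$, which is how \cite{IS25} writes them.
Step 1 is implemented by $O(\log n)$ power iterations, in time $O(n^2\log n)$.
Our analysis holds for any unit vector $v$, so the accuracy of this step is irrelevant.

Part (a) rests on two lemmas.
The first concerns only the clean run, and the second is deterministic.

\begin{lemma}[Clipping the clean run is cheap]\label{lem:tail}
With probability $1-o(1)$,
\begin{equation}\label{eq:tail}
\|g(\bar x)-g(x)\|\lesssim\sqrt{\eps n}\qquad\text{whenever $g$ is some $f_t$, $h_t$, or coordinate map $z\mapsto z_t$.}
\end{equation}
\end{lemma}

\begin{lemma}[Clipped AMP follows the clean run]\label{lem:track}
Assume \eqref{eq:tail} and $\|X\|_\op\le3$.
Let $Y$ agree with $X$ in every row outside $S$, and let $P$ be the projection that zeroes the coordinates in a set $R$, where $|S\cup R|\le5\eps n$.
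Then Algorithm~\ref{alg:clip} on input $M=PYP$ satisfies
\[
\|y^{(t)}-\bar x^{(t)}\|\lesssim\tau^{d_t}\sqrt{\eps n}\qquad\text{for }1\le t\le T.
\]
\end{lemma}

For part (b) we need to know only that cleaning deletes few indices.

\begin{lemma}[Cleaning stops early]\label{lem:clean}
If $\|X\|_\op\le K/4$ and $Y$ is an $\eps$-principal minor corruption of $X$, then Algorithm~\ref{alg:clean} deletes at most $4\eps n$ indices, except with probability $4^{-4\eps n}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\|X\|_\op\to2$ in probability, $K\ge10-o(1)$.
So with probability $1-o(1)$ we have both \eqref{eq:tail} and $\|X\|_\op\le\min(3,K/4)$, and this event does not involve $Y$.
Apply Lemma~\ref{lem:track}, taking $R=\emptyset$ for (a).
For (b), take $R$ to be the set of deleted indices, which Lemma~\ref{lem:clean} bounds.
In both cases
\[
\|\hat v-\vamp(X)\|\le\|y^{(T)}-\bar x^{(T)}\|+\|\bar x^{(T)}-x^{(T)}\|\lesssim\tau^d\sqrt{\eps n},
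\]
which is \eqref{eq:goal}.
Clipped AMP costs $T$ matrix--vector products, and cleaning costs at most $4\eps n+1$ executions of its loop.
The final assertion is the definition of nondegeneracy.
\end{proof}

\subsection{Analysis of clipped AMP}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Each $h_t$ is a combination of denoisers with bounded coefficients, so we may assume that $g$ is a denoiser or a coordinate map.
Let $k\ge1$ bound the degrees of the denoisers, with $k=1$ in the Lipschitz case.
The function $\varphi(z)=(g(\clip z)-g(z))^2$ is pseudo-Lipschitz of order $2k$ and vanishes on the cube $[-\tau,\tau]^T$.
Also $\varphi(z)\lesssim(1+\|z\|)^{2k}$ uniformly in $\tau$, because $\|\clip z\|\le\|z\|$.
Let $\sigma^2\ge1$ bound the variances of $Z_1,\dots,Z_T$, and take $C_T\ge4\sigma^2$.
By Cauchy--Schwarz,
\[
\E\,\varphi(Z)\lesssim\Pr\big[\max_t|Z_t|>\tau\big]^{1/2}\lesssim e^{-\tau^2/(4\sigma^2)}\le\eps .
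\]
By Theorem~\ref{thm:se}, $\frac1n\|g(\bar x)-g(x)\|^2=\frac1n\sum_i\varphi(x_i)\le\E\,\varphi(Z)+\eps$ with probability $1-o(1)$.
(For Lipschitz denoisers that violate the provisos of that theorem, use Appendix~\ref{app:lipschitz}.)
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:track}]
For $g\in\{f_t,h_t\}$ and $z,z'\in[-\tau,\tau]^T$ we have the slope bound
\begin{equation}\label{eq:slope}
|g(z)-g(z')|\lesssim\sum_{s\le t}\tau^{d_{t+1}-d_s}\,|z_s-z'_s| .
\end{equation}
For Lipschitz denoisers this is immediate.
For polynomials, every monomial of $f_t$ has weight below $d_{t+1}$.
The same is true of $h_t$, since $B_{t,j}\ne0$ only if $z_j$ occurs in $f_t$, and then the monomials of $f_{j-1}$ have weight below $d_j<d_{t+1}$.
All weights are at least $1$, so $\partial_sg$ is zero or has ordinary degree at most $d_{t+1}-d_s$, and \eqref{eq:slope} follows.
Taking $z'=0$ shows also that $|f_t|\lesssim\tau^{d_{t+1}}$ on the cube.

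Now let $t\ge0$, and assume the conclusion for $1\le s\le t$.
The rows of $y$ and $\bar x$ lie in the cube.
So \eqref{eq:slope}, the inductive hypothesis and \eqref{eq:tail} give, for $g\in\{f_t,h_t\}$,
\begin{equation}\label{eq:g}
\|g(y)-g(x)\|\le\|g(y)-g(\bar x)\|+\|g(\bar x)-g(x)\|\lesssim\tau^{d_{t+1}}\sqrt{\eps n}.
\end{equation}
On $S\cup R$, the coordinates of $y^{(t+1)}$ and $\bar x^{(t+1)}$ differ by at most $2\tau$.
For $i\notin S\cup R$ and any vector $u$, we have $(Mu)_i=(XPu)_i$.
Since $\clip$ is $1$-Lipschitz,
\[
\|y^{(t+1)}-\bar x^{(t+1)}\|\le2\tau\sqrt{5\eps n}+\|X\|_\op\,\|Pf_t(y)-f_t(x)\|+\|h_t(y)-h_t(x)\| .
\]
Every term is $\lesssim\tau^{d_{t+1}}\sqrt{\eps n}$, by \eqref{eq:g} and the bound $\|Pf_t(y)-f_t(y)\|\lesssim\tau^{d_{t+1}}\sqrt{|R|}$.
\end{proof}

\subsection{Spectral cleaning}

The agreement of the rows outside $S$ also shortens the analysis of cleaning.

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
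At any stage $\hat Y=PYP$ for a coordinate projection $P$, so outside $S$ the vector $\hat Yv$ agrees with $PXPv$.
In a round that deletes an index, $\|PXPv\|\le K/4<\|\hat Yv\|/4$.
Hence, given the past, the deleted index lies outside $S$ with probability at most $1/16$.

No index is drawn twice, because its row becomes zero.
So if there are $m=\lfloor4\eps n\rfloor+1$ deletions, at least $3m/4$ of them fall outside $S$.
A union bound over the set of rounds in which this happens gives probability at most $2^m16^{-3m/4}=4^{-m}$.
\end{proof}

\appendix

\section{Lipschitz denoisers without state evolution}\label{app:lipschitz}

Here is a second proof of Lemma~\ref{lem:tail}, valid for all Lipschitz denoisers and all bounded deterministic coefficients $B_{t,j}$.
It adapts the leave-one-out method (see \cite{BHX25}) by leaving out a whole set.
We claim that there is a constant $C$, independent of $C_T$, such that with probability $1-o(1)$,
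\begin{equation}\label{eq:sets}
\sum_{i\in I}\big(x^{(t)}_i\big)^2\le Cm\log\frac{en}m\qquad\text{for all $t\le T$ and all $I\subseteq[n]$ with $m=|I|\ge1$.}
\end{equation}

Fix $I$, and let $P$ zero the coordinates in $I$.
Let $w$ be the unclipped run on $PXP$ with the same functions $f_t,h_t$, and put $\xi^{(t)}=(\mathrm{Id}-P)XPf_t(w)$.
Then
\[
x^{(t+1)}-w^{(t+1)}=X\big(f_t(x)-Pf_t(w)\big)+\xi^{(t)}-\big(h_t(x)-h_t(w)\big).
\]
For $i\in I$ we have $w_i^{(t+1)}=-h_t(w_i)$, so these rows of $w$ are $O(1)$.
When $\|X\|_\op\le3$, induction therefore gives $\|x^{(t)}-w^{(t)}\|\lesssim\sqrt m+\max_s\|\xi^{(s)}\|$.
Hence the left side of \eqref{eq:sets} is $\lesssim m+\max_s\|\xi^{(s)}\|^2$.

Condition on any value of $PXP$ with norm at most $3$.
Then $Pf_s(w)$ is a fixed vector of norm $O(\sqrt n)$, so the $m$ coordinates of $\xi^{(s)}$ in $I$ are independent and $O(1)$-subgaussian.
Thus $\E\exp(c\|\xi^{(s)}\|^2)\le2^m$ for a constant $c>0$.
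By Markov's inequality, $\|\xi^{(s)}\|^2\lesssim m\log\frac{en}m$ except with probability $(en/m)^{-3m}$.
There are at most $(en/m)^m$ sets of size $m$, and $T\sum_{m=1}^n(en/m)^{-2m}=o(1)$.
This proves \eqref{eq:sets}.

Now take $I=\{i:|x_i^{(t)}|>\tau\}$, which we may assume is nonempty.
By \eqref{eq:sets}, $\tau^2\le C\log\frac{en}m$, so $m\le e\eps^2n$ once $C_T\ge2C$.
Using \eqref{eq:sets} again, with $\log u\le2\sqrt u$, we get
\[
\|\bar x^{(t)}-x^{(t)}\|^2\le2C\sqrt{enm}\lesssim\eps n .
\]
Since $f_t$ and $h_t$ are Lipschitz, \eqref{eq:tail} follows. \qed

\section{The two conventions are necessary}\label{app:conventions}

This appendix is not used in the proof.
It shows that the relative error bound of \cite{IS25} fails if $d$ is taken to be the degree after cancellations, and that it fails for degenerate algorithms.

Let $X$ be Gaussian, let $C_T\ge100$, and let $\eps$ be small.
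Take $T=3$ and
\[
f_0=1,\qquad f_1=2,\qquad f_2=c+(z_2-2z_1)^4,\qquad\text{where }c\in\{0,1\}.
\]
With $\xi=X\one$ we have $x^{(2)}=2x^{(1)}=2\xi$.
All Onsager coefficients vanish, and $\vamp(X)=c\xi$.
For $c=1$ the output has degree $1$ after cancellations, and for $c=0$ it is zero.
We show that in both cases the squared error can be $\Omega(\eps\log^3\frac1\eps)\,n$.

Fix sets $A\subseteq S$ with $|S|=\eps n$ and $|A|=\eps n/(4\tau^2)$, up to rounding, and let
\[
Y=X+\frac{\one_A\one_S^\top+\one_S\one_A^\top}{\sqrt{|A||S|}},\qquad\text{so that}\qquad Y\one=\xi+2\tau\one_A+\frac1{2\tau}\one_S .
\]
With high probability $\|Y\|_\op\le5<K$, so cleaning deletes nothing.
Call $i$ \emph{typical} if $|\xi_i|\le\tau/4$.
By state evolution for $x^{(1)}$, with high probability all but $\eps^2n$ indices are typical.

For typical $i\in A$ we have $y^{(1)}_i=y^{(2)}_i=\tau$, and for typical $i\notin A$ we have $y^{(2)}_i=2y^{(1)}_i$.
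For every $i$, $|y^{(2)}_i-2y^{(1)}_i|\le\tau$.
Hence $f_2(y)=c\one+\tau^4\one_A+r$ with $\|r\|\le\tau^4\eps\sqrt n$.
Outside $S$, therefore,
\[
y^{(3)}=\clip(c\xi+w+Xr),\qquad\text{where }w=\tau^4X\one_A .
\]
The coordinates of $w$ outside $S$ are independent centered Gaussians of variance $s^2=\tau^6\eps/4$.
So with high probability at least $n/2$ indices outside $S$ are typical and satisfy $s/2\le|w_i|\le\tau/2$.
At these indices $\clip(c\xi_i+w_i)-c\xi_i=w_i$.
It follows that
\[
\|y^{(3)}-\vamp(X)\|\ge\tfrac s2\sqrt{n/2}-3\|r\|\gtrsim\tau^3\sqrt{\eps n},
\]
where the last step uses $\tau^4\eps=o(s)$ as $\eps\to0$. \qed

\end{document}
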